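# A trichotomy for tensor orbit closure intersection, and hardness of the 3-tensor null cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify orbit closure intersection for every tensor tuple action of a product of general linear groups. Each such problem is in P, equivalent to polynomial identity testing (PIT), or complete for the class TOCI of Lysikov and Walter. An explicit criterion decides which case holds. This proves their completeness conjecture and answers their dichotomy question. We also show that orbit closure intersection for 3-tensors under $\mathrm{SL}\times\mathrm{SL}\times\mathrm{SL}$ is TOCI-hard, and that the null cone problem for this action is PIT-hard. Finally, a single cubic form under the orthogonal group gives a TOCI-complete problem.

## 1. Introduction

Let a complex reductive group $G$ act linearly on $X$. Write $x\approx y$ if $\overline{Gx}\cap\overline{Gy}\ne\emptyset$. The *orbit closure intersection* (OCI) problem asks whether $x\approx y$. The *null cone* problem asks whether $x\approx0$. Inputs have rational coordinates, and reductions are polynomial-time many-one reductions. PIT is the language of division-free arithmetic circuits over $\mathbb Z$ that compute the zero polynomial. It lies in coRP.

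A *format* ("tensor tuple sequence" in [LW]) consists of spaces $V_1,\dots,V_m$ and *symbols* $1,\dots,p$. Symbol $k$ has a list of $r_k$ *ports*, each of *type* $V_i$ or $V_i^*$ for some $i$. An input is a tuple $x=(x_1,\dots,x_p)$, where $x_k$ lies in the tensor product of the types of the ports of $k$. The group is $\prod_i\mathrm{GL}(V_i)$. The format is fixed, and the dimensions are part of the input. TOCI is the class of problems that reduce to OCI for some format.

### Previous results

Lysikov and Walter [LW] proved that TOCI contains graph isomorphism. They also proved that OCI is TOCI-complete for:

- $\mathrm{End}(U\otimes V)^{\oplus3}$ under $\mathrm{GL}(U)\times\mathrm{GL}(V)$, which is gauge equivalence of PEPS tensor networks of physical dimension 3;
- $\bigoplus_k V^{\otimes a_k}\otimes V^{*\otimes a_k}$, when $\sum a_k\ge4$ and some $a_k\geq 2$;
- $(V^{\otimes3})^{\oplus2}$ and $V^{\otimes7}$ under $\mathrm O(V)$ or $\mathrm{Sp}(V)$.

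They conjectured that the condition $\sum a_k\ge4$ is unnecessary. They asked whether every format is efficiently solvable or TOCI-complete, and whether symmetric tensors give complete problems. Cai and Young [CY] deduced from [LW] that Holant indistinguishability is TOCI-complete.

These hardness results do not cover $\mathbb C^n\otimes\mathbb C^n\otimes\mathbb C^m$ under $\mathrm{SL}_n\times\mathrm{SL}_n\times\mathrm{SL}_m$. For fixed $m$, Doğan, Maar, Oliveira and Qiao [DMOQ] solve OCI for this action in randomized polynomial time. For tensor null cones in general, there are barriers against particular methods [DM, FR], but I know of no earlier PIT-hardness result. Makam and Wigderson [MW] ruled out the obvious route to one by showing that singular matrix tuples do not form a null cone.

### New results

A *network* for a format is a finite multigraph whose vertices are labelled by symbols. Its edges form a perfect matching of the ports, each edge joining a port of type $V_i$ to one of type $V_i^*$. Loops are allowed. The *cycle rank* of a connected network is $\#\text{edges}-\#\text{vertices}+1$.

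A symbol is *usable* if it occurs in some network. Form a digraph on the $2m$ types, with an arc $s\to t$ whenever a usable symbol has two distinct ports of types $s$ and $t^*$. The format is *branching* if some usable symbol has three distinct ports of types $s,t_1^*,t_2^*$ such that $s$ is reachable from both $t_1$ and $t_2$. Paths of length zero are allowed.

**Theorem 1 (trichotomy).** *For every format:*

1. *If some connected network has cycle rank at least 2, OCI is TOCI-complete.*
2. *If there is no such network and the format is branching, OCI is equivalent to PIT.*
3. *Otherwise, OCI is in P.*

The conditions are easy to check. Call $d\in\mathbb N^p$ *balanced* if taking $d_k$ copies of each symbol $k$ gives equally many ports of types $V_i$ and $V_i^*$, for every $i$. These are exactly the multiplicity vectors of networks. So usability is a linear programming condition, and case 1 holds exactly when some balanced $d$ has $\sum_k d_k(r_k-2)>0$.

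**Corollary 2.** *For every format, OCI is in coRP or is TOCI-complete. It is complete for:*

- *the three cases conjectured in [LW], namely $V^{\otimes2}\otimes V^{*\otimes2}$, $V^{\otimes3}\otimes V^{*\otimes3}$ and $(V^{\otimes2}\otimes V^{*\otimes2})\oplus(V\otimes V^*)$;*
- *PEPS of every physical dimension, including 1;*
- *the format $\Theta=(V_1\otimes V_2\otimes V_3)\oplus(V_1^*\otimes V_2^*\otimes V_3^*)$.*

The middle case does occur. The format $V\oplus(V\otimes V^*\otimes V^*)$ describes an algebra with a marked element. It is branching, and each of its networks has as many edges as vertices. In particular, $\mathrm{PIT}\in\mathrm{TOCI}$.

**Theorem 3.** *Let $\mathrm{SL}_n^3$ act on $\mathbb C^n\otimes\mathbb C^n\otimes\mathbb C^n$.*

1. *OCI is TOCI-hard.*
2. *The null cone problem is PIT-hard. So is the null cone problem for cubic forms under $\mathrm{SL}_n$.*

By Kabanets and Impagliazzo [KI], placing either null cone problem in P, or even in NP, would prove that $\mathrm{NEXP}\not\subseteq\mathrm{P/poly}$ or that the permanent has no polynomial-size arithmetic circuits.

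**Theorem 4.** *OCI is TOCI-complete for $S^3V$ and $V^{\otimes3}$ under $\mathrm O(V)$, for $V^{\otimes3}$ under $\mathrm{Sp}(V)$, and for $S^3V\oplus S^2V^*$ under $\mathrm{GL}(V)$.*

Here $\mathrm O(V)$ is defined by the split form, as in the reduction from $\mathrm{GL}$ to $\mathrm O$ in [LW]. Theorem 4 lowers the order from 7 to 3 and answers the question about symmetric tensors.

We do not determine whether the $\mathrm{SL}$ problems belong to TOCI.

## 2. Tools

For a network $H$, let $Z_H(x)$ be the scalar obtained by putting $x_k$ at each vertex labelled $k$ and contracting along the edges. A *partial network* may have unmatched ports. Its contraction is a tensor that depends equivariantly on $x$. We orient each edge from its $V_i$-port to its $V_i^*$-port.

We use four standard facts.

**(F1)** We have $x\approx y$ if and only if all invariant polynomials agree on $x$ and $y$. Every orbit closure contains exactly one closed orbit [MFK].

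**(F2)** For a format, the $Z_H$ span the invariants (Weyl; see [LW, Section IV]). Hence $x\approx y$ if and only if $Z_H(x)=Z_H(y)$ for all connected $H$. Likewise, $x\approx0$ if and only if $Z_H(x)=0$ for all nonempty $H$. Padding tensors with zeros changes no $Z_H$.

**(F3)** A polynomial map that sends orbits into orbits preserves $\approx$, by continuity.

**(F4)** (Luna [Lu].) Let $\mathbb T\subseteq G$ be a torus fixing $x$, and let $L$ be its centralizer. If $Lx$ is closed, then $Gx$ is closed.

In the setting of (F4), $0\notin\overline{Lx}$ implies $0\notin\overline{Gx}$. To see this, apply (F4) to a point of the closed orbit in $\overline{Lx}$ and use (F1).

Following [LW], we usually prove that a map reflects $\approx$ by recovering the invariants of the input from those of the output.

## 3. Cycle rank two gives completeness

A *homomorphism* from a partial network $N$ to a network $\Gamma$ is a label-preserving map $\varphi$ of vertices with the following property. Whenever port $a$ of $u$ is matched to port $b$ of $v$, port $a$ of $\varphi(u)$ is matched to port $b$ of $\varphi(v)$. If $N$ is connected, $\varphi$ is determined by the image of one vertex.

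Write $\Gamma\setminus e$ for $\Gamma$ with the two ports of the edge $e$ left unmatched.

**Lemma 5.** *Suppose some connected network has cycle rank at least 2. Then there are a connected network $\Gamma$, a spanning tree $\tau$, and distinct edges $e_1,e_2,e_3\notin\tau$ such that the identity is the only homomorphism $\Gamma\setminus e_3\to\Gamma$.*

*Proof.* Let $\Gamma_0$ be a connected network with more edges than vertices, chosen with the least number $n_0$ of vertices.

The image of an endomorphism of $\Gamma_0$ is closed under adjacency, so every endomorphism is an automorphism. The automorphism group acts freely on vertices, hence on ports and on edges. The quotient is again a connected network, since matched ports have different types. It also has more edges than vertices. By minimality, the identity is the only endomorphism of $\Gamma_0$.

Choose a spanning tree $\tau_0$, distinct edges $a,b\notin\tau_0$, and a prime $q>\max(n_0,3)$. The vertices of $\Gamma$ are the pairs $(v,j)$ with $v\in\Gamma_0$ and $j\in\mathbb Z/q$. An edge $u\to v$ lifts to the edges $(u,j)\to(v,\pi(j))$, using the same ports, where

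- $\pi(j)=j+1$ for $a$;
- $\pi(j)=-j$ for $b$;
- $\pi(j)=j$ for every other edge.

Let $\tau$ consist of the $q$ copies of $\tau_0$ and $q-1$ lifts of $a$. For $i=1,2,3$, let $e_i$ be the lift of $b$ starting at $j=i$.

Let $\varphi:\Gamma\setminus e_3\to\Gamma$ be a homomorphism, and let $\psi_j(v)$ be the first coordinate of $\varphi(v,j)$. Fix a vertex $o$ of $\Gamma_0$. Take a closed walk at $o$ that crosses $a$ once, forwards, and otherwise stays in $\tau_0$. Following its sequence of ports from other starting vertices defines a partial map $f$ on the vertices of $\Gamma_0$. We have $f(\psi_j(o))=\psi_{j+1}(o)$.

The period of $\psi_0(o)$ under $f$ divides $q$ and is at most $n_0$, so it is 1. Thus $\psi_j(o)$ is independent of $j$. Since $\tau_0$ is connected, so is $\psi_j$. Every edge of $\Gamma_0$ has a lift other than $e_3$. Hence this common map is an endomorphism of $\Gamma_0$, and so it is the identity.

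The edges of $\tau_0$ now give $\varphi(v,j)=(v,s(j))$ for some function $s$. The lifts of $a$ give $s(j+1)=s(j)+1$. The lift of $b$ at $j=0$ gives $s(0)=-s(0)$. Therefore $s(j)=j$. ∎

**Proof of Theorem 1(1).** We reduce from the PEPS problem for $x=(x_1,x_2,x_3)\in\mathrm{End}(U\otimes V)^{\oplus3}$, which is complete by [LW].

*Step 1: make the traces known and distinct.* Put $U_1=U\otimes\mathbb C^2$, $U_2=V$, $U_3=\mathbb C^4$ and $x_4=I$. For $c=1,\dots,4$ define

$$t_c=x_c\otimes\mathrm{diag}(1,-1)+cI\in\mathrm{End}(U_1\otimes U_2).$$

Then $\operatorname{tr}t_c=c\delta$, where $\delta=\dim(U_1\otimes U_2)$. Moreover,

$$(t_c-cI)(t_4-4I)=x_c\otimes I_2 .$$

Replacing every $x_c$ by $x_c\otimes I_2$ multiplies each network value by a power of 2 that depends only on the network. So, by (F2) and (F3), $t(x)\approx t(y)$ implies $x\approx y$. Set

$$T=\sum_{c=1}^4 t_c\otimes E_{cc}\in\mathrm{End}(U_1\otimes U_2\otimes U_3).$$

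*Step 2: spread $T$ over $\Gamma$.* Take $\Gamma,\tau,e_1,e_2,e_3$ from Lemma 5 and fix a vertex $o$. Let $\gamma_i$ be the closed walk that goes from $o$ through $\tau$ to the tail of $e_i$, crosses $e_i$, and returns through $\tau$.

Give each edge $e$ a space $S_e$. It has one tensor factor $U_i$ for each forward traversal of $e$ by $\gamma_i$, and one factor $U_i^*$ for each backward traversal. An empty product is $\mathbb C$. The tail port of $e$ carries $S_e$, and the head port carries $S_e^*$. Thus each step of $\gamma_i$ leaves through a factor $U_i$ and arrives through a factor $U_i^*$. Also $S_{e_i}=U_i$.

Define the tensor $T_v$ at a vertex $v$ as a tensor product. It has one identity tensor for each intermediate passage of a walk through $v$, linking the arrival and departure factors. At $o$ it also has $T$, placed on the initial and final factors of the three walks. Contracting the $T_v$ along all edges except $e_1,e_2,e_3$ gives $T$.

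Let $V_i$ be the direct sum of the $S_e$ over all edges whose tail has type $V_i$, or $\mathbb C$ if there are none. Define

$$\hat x_k=\sum_{v\text{ labelled }k}T_v .$$

Since $\Gamma$ is fixed, $x\mapsto\hat x$ is computable in polynomial time. It is equivariant for the induced action of $\mathrm{GL}(U)\times\mathrm{GL}(V)$, so it preserves $\approx$.

*Step 3: recover the invariants.* Expand the contraction of a partial network $N$ on $\hat x$ by choosing one summand $T_{\varphi(v)}$ at each vertex $v$. The spaces $S_e$ and $S_{e'}^*$ pair to zero for $e\ne e'$. So a term vanishes unless $\varphi:N\to\Gamma$ is a homomorphism.

Let $M$ be the operator obtained by contracting $\Gamma\setminus e_3$. By Lemma 5, only $\varphi=\mathrm{id}$ contributes to $M(\hat x)$. Therefore $M(\hat x)$ equals

$$\operatorname{tr}_{U_1\otimes U_2}T=\mathrm{diag}(\delta,2\delta,3\delta,4\delta)$$

on $S_{e_3}$, and is zero on the other summands. By interpolation there are polynomials $p_c$, independent of $x$, such that $p_c(M(\hat x))$ is $E_{cc}$ on $S_{e_3}$ and zero elsewhere.

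Now contract $\Gamma\setminus\{e_1,e_2,e_3\}$ and join the two ends of $e_3$ through $p_c(M)$. This defines an equivariant polynomial map $R_c$, with open ports at the ends of $e_1$ and $e_2$. On $\hat x$, the projector kills every homomorphism that moves the tail of $e_3$. The partial network is connected, so only the identity remains. Hence

$$R_c(\hat x)=t_c\in\mathrm{End}(S_{e_1}\otimes S_{e_2}).$$

Contracting copies of the $R_c$ expresses every PEPS network value of $t(x)$ as an invariant polynomial evaluated at $\hat x$. Thus $\hat x\approx\hat y$ implies $t(x)\approx t(y)$, and so $x\approx y$. ∎

## 4. Cycle rank at most one

Let $\mathcal B_h$ be the complete binary tree of depth $h$.

**Lemma 6.** *A format is branching if and only if, for every $h$, some network contains a subdivision of $\mathcal B_h$.*

*Proof.* Suppose a symbol with ports of types $s,t_1^*,t_2^*$ witnesses branching. At its port of type $t_i^*$, attach a path of new vertices following the directed path from $t_i$ to $s$. End that path at the $s$-port of a new copy of the symbol. Iterating gives a partial network that subdivides $\mathcal B_h$ and has only usable symbols.

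Some balanced $d$ is positive on all usable symbols. Add vertices until the multiplicities form a multiple of $d$. The remaining ports can then be matched.

Conversely, suppose a network contains a subdivision of $\mathcal B_h$. Give each non-root vertex of the subdivision the type of the port facing its parent. Along downward paths these types follow arcs of the digraph. If the format is not branching, each non-root branch vertex has a child whose type lies in a different strongly connected component. Following such children shows $h\le2m$. ∎

### Upper bounds

Assume that all connected networks have cycle rank at most 1. We express OCI as equivalence of weighted tree automata.

Let $\mathcal W$ be the direct sum, over $\mathbb Q$, of the scalars, the $2m$ types, and the tensor products of ordered pairs of types. An input $x$ defines the following operations, whose number and arities depend only on the format.

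- For a symbol $k$ and an ordered list of at most two of its ports, contract $x_k$ with one argument vector at each other port.
- Multiply two matrices of compatible types.
- Take the trace of a matrix in $s\otimes s^*$, for a type $s$.

Extend each operation multilinearly to $\mathcal W$ by projecting its arguments to the required summands. Ill-typed terms in these operations evaluate to zero. A well-typed scalar term evaluates to $Z_H(x)$, for a network $H$ determined by the term.

Every connected network arises in this way. A tree is evaluated towards a root. For a network with one cycle, each cycle vertex together with its hanging trees gives a matrix. We multiply these matrices from left to right and take the trace.

Run the operations for $x$ and $y$ in parallel on $\mathcal W\oplus\mathcal W=\mathbb Q^N$. Let $u(t)$ be the value of a term $t$, and let $\ell$ be the difference of the two scalar coordinates. By (F2),

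$$x\approx y\iff \ell\,u(t)=0\ \text{ for every term }t. \tag{1}$$

*Reduction to PIT.* This step follows Marušić and Worrell [MaW]. Give nullary terms height 1. The spans of the values of terms of height at most $h$ increase with $h$, and once two consecutive spans agree, all later ones do. So height $N$ suffices in (1).

Let $G_h=\sum u(t)u(t)^{\mathsf T}$, summed over terms of height at most $h$. View an $r$-ary operation $\mu$ as an $N\times N^r$ matrix. Then

$$G_0=0,\qquad G_{h+1}=\sum_\mu\mu\,G_h^{\otimes\operatorname{arity}(\mu)}\mu^{\mathsf T}.$$

Condition (1) says that the sum of squares $\ell G_N\ell^{\mathsf T}$ is zero. The recurrence gives a polynomial-size circuit for this number. Carrying numerators and denominators separately gives an integer circuit.

*Proof of Theorem 1(3).* The *Strahler number* of a nullary term is 0. For any other term it is the maximum over the arguments, increased by 1 if that maximum occurs at least twice. A syntax tree of Strahler number $j$ contains a subdivision of $\mathcal B_j$.

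By Lemma 6, there is a constant $h$ such that no network contains a subdivision of $\mathcal B_h$. Terms for trees inside networks therefore have Strahler number less than $h$. The terms described above for connected networks have Strahler number at most $h+1$.

Let $S_j$ be the span of the values of terms of Strahler number at most $j$, and put $S_{-1}=0$. It suffices to test whether $\ell$ vanishes on $S_{h+1}$.

The space $S_j$ is the smallest subspace that contains the nullary values and is closed under the linear maps obtained from an operation by fixing all but one argument in $S_{j-1}$. Given a basis of $S_{j-1}$, polynomially many such maps suffice. Start from the nullary values and repeatedly add linearly independent images. After at most $N$ additions we have a basis of $S_j$ consisting of values of terms.

If $L_j$ bounds the sizes of these terms, then $L_j=O(N(1+L_{j-1}))$. Since $h$ is constant, all terms involved have polynomial size. All numbers therefore have polynomial bit length, and the algorithm runs in polynomial time. ∎

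### PIT-hardness

PIT reduces to deciding whether a straight-line program over $+,-,\times$, starting from $g_0=1$, has output zero [ABKM]. Let its gate values be $g_0,\dots,g_D$. By squaring the output we may assume $z:=g_D\ge0$.

Put $v_t=(g_0,\dots,g_t,0,\dots,0)\in\mathbb Q^{D+1}$. Define a bilinear map $\mu_t$ as follows. For $i<t$, coordinate $i$ of $\mu_t(u,w)$ is $u_iw_0$. Coordinate $t$ is $u_iw_j$ if $g_t=g_ig_j$, and $(u_i\pm u_j)w_0$ if $g_t=g_i\pm g_j$. The other coordinates are zero. Then $\mu_t(v_{t-1},v_{t-1})=v_t$.

For any format, give each $V_i$ a basis consisting of a *blank* index and all triples (level, arrow, coordinate). Levels and coordinates range over $0,\dots,D$. The arrow points along or against the orientation of an edge, so at any given port it is incoming or outgoing.

The entries of each $x_k$ are given below. Ports that are not mentioned are blank, and all other entries are zero.

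| Role | Non-blank ports | Entry |
|---|---|---|
| idle | none | $1$ |
| relay | one in and one out, with equal level and coordinate | $1$ |
| source | one out, of level $0$ and coordinate $0$ | $1$ |
| merge | two in, of level $t-1$ and coordinates $i,j$ in port order; one out, of level $t$ and coordinate $l$ | $\mu_t(e_i,e_j)_l$ |
| sink | one in, of level $D$ and coordinate $D$ | $1$ |

Define $y$ in the same way, but without sinks. Both inputs are computable in polynomial time.

To evaluate $Z_H(x)$, first fix a pattern of blanks, levels and arrows that gives every vertex a role. Then sum over coordinates. The non-blank edges form a digraph of out-degree at most 1. Levels never decrease along it, and they increase at merges. So each component with an edge is of one of two kinds.

- It is a cycle of relays, and contributes the factor $D+1$.
- It is a tree directed towards a sink. By induction each of its level-$t$ edges carries $v_t$, so it contributes the factor $z$.

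Consequently there is a polynomial $P_H$ with nonnegative coefficients such that

$$Z_H(x)=P_H(z),\qquad Z_H(y)=P_H(0).$$

If $H$ contains a subdivision of $\mathcal B_{D+1}$, use its root as a sink and the subtree on one side as the tree feeding it. This pattern shows that $P_H$ is nonconstant, so $P_H(z)>P_H(0)$ when $z>0$.

For a branching format, Lemma 6 now gives $x\approx y\iff z=0$. This completes the proof of Theorem 1. ∎

**Proposition 7.** *The null cone problem for $\Theta$ is PIT-hard.*

*Proof.* Use the same $x$, but omit the idle and relay roles. Every vertex of a pattern then belongs to a tree with a sink. Thus $P_H(0)=0$ for every nonempty $H$, and $z=0$ implies $x\approx0$.

Attach an extra vertex to the root of $\mathcal B_D$. A proper 2-colouring of the vertices and a proper 3-colouring of the edges turn this tree into a partial $\Theta$-network. Take a second copy with the two symbols exchanged, and join each unmatched port to its twin. The resulting network $H$ has a pattern in which the joining edges are blank. So $P_H\ne0$, and $Z_H(x)>0$ when $z>0$. ∎

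## 5. OCI for 3-tensors under special linear groups

We prove Theorem 3(1) by reducing from $\Theta$. Let $(A,B)$ be an input, padded so that all three spaces have dimension $n$.

Put $N=4n+2$, and index $\mathbb C^N$ by $0,\dots,N-1$, with $\mathbb C^n$ on coordinates $1,\dots,n$. Let $G=\mathrm{SL}(\mathrm{Mat}_N)^3$ act on trilinear forms on $\mathrm{Mat}_N$ by substitution.

Identify $\mathrm{Mat}_N^{\otimes3}$ with the space of these forms by the linear map $x\mapsto\Phi_x$, where

$$\Phi_{a\otimes b\otimes c}(P,Q,R)=\operatorname{tr}(PaQbRc).$$

Then $M=\Phi_I=\operatorname{tr}(PQR)$ is the matrix multiplication tensor. A *conjugation* is a map $x\mapsto vxv^{-1}$ with $v=v_1\otimes v_2\otimes v_3$. We may take $v_a\in\mathrm{SL}_N$. The conjugation is then realized by the following element of $G$, which fixes $M$:

$$(P,Q,R)\mapsto(v_3^{-1}Pv_1,\ v_1^{-1}Qv_2,\ v_2^{-1}Rv_3). \tag{2}$$

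View $A$ and $\varepsilon=e_0^{\otimes3}$ as column vectors, and $B$ as a row vector. Set $x=A\varepsilon^{\mathsf T}+\varepsilon B$ and $\Delta=\Phi_x$. The reduction outputs

$$M+\Delta=\operatorname{tr}(PQR)+\sum_{i,j,k=1}^n\bigl(A_{ijk}P_{0i}Q_{0j}R_{0k}+B_{ijk}P_{k0}Q_{i0}R_{j0}\bigr).$$

It sends orbits into orbits by (2), so it preserves $\approx$. It remains to show that it reflects $\approx$.

For a trilinear form $\Phi$, let $\rho(\Phi)$ be the largest rank of a *slice*, that is, a bilinear form obtained by fixing one argument. The function $\rho$ is subadditive and $G$-invariant, and its sublevel sets are closed. We have $\rho(\Delta)\le2n$.

The next lemma is a robust version of de Groote's description of the stabilizer of $M$ [dG].

**Lemma 8.** *If $g\in G$ and $\rho(M\circ g-M)\le N-2$, then $g$ acts as a conjugation.*

*Proof.* The slice of $M$ at $P$ has rank $N\operatorname{rk}P$. The slice of $M\circ g$ at $P$ has rank $N\operatorname{rk}g_1(P)$. These differ by less than $N$, so $g_1$ preserves rank. By cyclic symmetry, so do $g_2$ and $g_3$.

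By Marcus and Moyls [MM], a rank-preserving linear map on $\mathrm{Mat}_N$ has the form $P\mapsto uPv$ or $P\mapsto uP^{\mathsf T}v$, with $u,v$ invertible.

Let $P=pq^{\mathsf T}\ne0$. The kernel in the variable $Q$ of the slice of $M$ at $P$ is

$$K(q)=\{Q:q^{\mathsf T}Q=0\}.$$

The corresponding kernel $K'$ for $M\circ g$ has the form $K(q')$ if $g_2$ does not transpose, and $K(q')^{\mathsf T}$ if it does. All such spaces have codimension $N$, and two distinct ones intersect in codimension at least $2N-1$.

If $K'\ne K(q)$, the difference of the two slices, restricted to $Q\in K'$, has rank at least $N-1$. This is excluded. Hence $K'=K(q)$, and in particular $g_2$ does not transpose.

By symmetry, $g_i(P)=u_iPv_i$ for all $i$. Thus $M\circ g=\Phi_{a\otimes b\otimes c}$ with $a=v_1u_2$, $b=v_2u_3$ and $c=v_3u_1$. The equality of kernels reads $K(a^{\mathsf T}q)=K(q)$ for all $q\neq0$, so $a$ is scalar. By symmetry, so are $b$ and $c$.

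Therefore $M\circ g=\lambda M$, and the rank bound forces $\lambda=1$. So $u_2\otimes u_3\otimes u_1$ is the inverse of $v=v_1\otimes v_2\otimes v_3$. It follows that $\Phi_w\circ g=\Phi_{vwv^{-1}}$ for all $w$. ∎

**Lemma 9.** *There is a limit $\Delta_0$ of conjugates of $\Delta$ such that $M+\Delta_0$ has a closed $G$-orbit.*

*Proof.* Let $\mathbb T$ be the torus of elements (2) with

$$v_a=\mathrm{diag}(s_a^{1-N},s_a,\dots,s_a),\qquad s_1s_2s_3=1.$$

It fixes $M$ and $\Delta$. Split each copy of $\mathrm{Mat}_N$ into four blocks, according to whether the row and column indices are zero. Any two of the $s_a$ are independent, so $\mathbb T$ acts on the four blocks by distinct characters. Its centralizer $L$ is therefore the block-diagonal subgroup of $G$.

The form $M$ is supported on eight triples of blocks, and $\Delta$ on two other triples. Thus $M\in X_1$ and $\Delta\in X_2$, where $X_1$ and $X_2$ are $L$-stable, are fixed pointwise by $\mathbb T$, and intersect in zero.

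In each direction, the coordinate slices of $M$ are orthogonal and have equal norm. So its moment map vanishes, and $LM$ is closed by the Kempf–Ness theorem [KN].

Let $S$ be the stabilizer of $M$ in $L$. By Lemma 8 it acts by conjugations. Choose $\Delta_0\in\overline{S\Delta}\subseteq X_2$ with $S\Delta_0$ closed.

We claim that $L(M+\Delta_0)$ is closed. Suppose $l_j(M+\Delta_0)$ converges. Both components converge, and $l_jM\to lM$ for some $l\in L$. The orbit map $L\to LM$ is open, so we can write $l_j=l'_js_j$ with $l'_j\to l$ and $s_j\in S$. Then $s_j\Delta_0$ converges, to $s\Delta_0$ for some $s\in S$. The original limit is $ls(M+\Delta_0)$, which proves the claim.

The lemma follows from (F4). ∎

**Proof of Theorem 3(1).** Suppose $M+\Delta\approx M+\Delta'$, for inputs $(A,B)$ and $(A',B')$. By Lemma 9 and (F1), some $g\in G$ satisfies

$$(M+\Delta_0)\circ g=M+\Delta'_0 .$$

Hence $\rho(M\circ g-M)=\rho(\Delta'_0-\Delta_0\circ g)\le4n=N-2$. By Lemma 8, $g$ acts as a conjugation, so it fixes $M$ and takes $\Delta_0$ to $\Delta'_0$. Thus $x\approx x'$ under conjugation.

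Put $\beta=BA\in\mathbb C$. Then

$$x^2=AB+\beta\,\varepsilon\varepsilon^{\mathsf T},\qquad \operatorname{tr}x^2=2\beta .$$

So $\beta=\beta'$.

Let $H$ be a connected $\Theta$-network with $d$ vertices of each symbol. Pair each $A$-vertex with a $B$-vertex and merge each pair. This gives a connected network $H'$ for the conjugation action. At every port, the two summands of $x^2$ are supported on disjoint sets of indices. By connectedness,

$$Z_{H'}(x^2)=Z_H(A,B)+\beta^d .$$

The left side is a conjugation invariant of $x$. Therefore $Z_H(A,B)=Z_H(A',B')$ for all connected $H$, and $(A,B)\approx(A',B')$. Since $\Theta$ is complete by Theorem 1, this proves Theorem 3(1). ∎

## 6. The null cone for 3-tensors and cubic forms

By Proposition 7, it suffices to reduce from the null cone problem for $\Theta$. Pad $(A,B)$ to a common dimension $n\ge3$, and put $k=n-1$.

For $a\in\mathbb Z/3$ and $i,j\in[k]$, take spaces $U_{a,i}=\mathbb C^n$ and $U'_{a,j}=(\mathbb C^n)^*$, and lines $C_{a,ij}=\mathbb C$. Define

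$$W_a=\bigoplus_iU_{a,i}\ \oplus\ \bigoplus_jU'_{a-1,j}\ \oplus\ \bigoplus_{i,j}C_{a+1,ij}.$$

Each $W_a$ has dimension $2kn+k^2$. Let $T_{A,B}\in W_1\otimes W_2\otimes W_3$ be the sum of the following blocks:

- $A$ in $U_{1,i}\otimes U_{2,i}\otimes U_{3,i}$, for every $i$;
- $B$ in $U'_{1,j}\otimes U'_{2,j}\otimes U'_{3,j}$, for every $j$;
- the identity matrix in $U_{a,i}\otimes U'_{a,j}\otimes C_{a,ij}$, for every $a,i,j$.

Each block has one factor in each $W_a$, and we reorder its factors accordingly.

**Proposition 10.** *We have $T_{A,B}\approx0$ under $G=\prod_a\mathrm{SL}(W_a)$ if and only if $(A,B)\approx0$ under $\mathrm{GL}_n^3$.*

*Proof.* Suppose $(A,B)\approx0$. Let $h\in\mathrm{GL}_n^3$ act by $h_a$ on $U_{a,i}$, dually on $U'_{a,j}$, and trivially on the lines. It sends $T_{A,B}$ to $T_{h(A,B)}$, and its determinant on $W_a$ is $(\det h_a/\det h_{a-1})^k$.

Multiplying the $h_a$ by scalars with product 1 does not change $h(A,B)$. These scalars can be chosen to make the three determinants $\det h_a$ equal. Hence $T_{h(A,B)}\in G\,T_{A,B}$, and so $T_{0,0}\in\overline{G\,T_{A,B}}$.

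Now scale every $U_{a,i}$ and $U'_{a,j}$ by $t^{-k}$, and every line by $t^{2n}$. This element lies in $G$ and multiplies $T_{0,0}$ by $t^{2n-2k}=t^2$. Thus $T_{A,B}\approx0$.

Conversely, suppose $Z_H(A,B)\ne0$, where $H$ has $d\ge1$ vertices of each symbol. Let $\mathbb T$ be the torus that scales $U_{a,i}$ by $s_{a,i}$, $U'_{a,j}$ by $s'_{a,j}$, and $C_{a,ij}$ by $(s_{a,i}s'_{a,j})^{-1}$, subject to

$$\prod_as_{a,i}=\prod_is_{a,i}=\prod_as'_{a,j}=\prod_js'_{a,j}=1 .$$

It lies in $G$ and fixes $T_{A,B}$. Since $k\ge2$, its characters on the displayed summands of each $W_a$ are distinct. So its centralizer $L$ consists of the block-diagonal elements of $G$. Write their blocks on $U_{a,i}$, $U'_{a,j}$ and $C_{a,ij}$ as $g_{a,i}$, $g'_{a,j}$ and $\lambda_{a,ij}$.

For an arbitrary tensor, let $A_i$, $B_j$ and $P_{a,ij}$ be its components in the blocks listed above. Regard $P_{a,ij}$ as an $n\times n$ matrix. Define a polynomial $F_{ij}$ by putting $A_i$ and $B_j$ at the vertices of $H$, and contracting each $V_a$-edge with the pairing

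$$(u,u')\mapsto u'^{\mathsf T}\operatorname{adj}(P_{a,ij})\,u .$$

Under $L$, a matrix $P$ becomes $\lambda gPg'^{\mathsf T}$, and

$$\operatorname{adj}(\lambda gPg'^{\mathsf T})=\lambda^{k}\det g\,\det g'\cdot g'^{-\mathsf T}\operatorname{adj}(P)\,g^{-1}.$$

So $F_{ij}$ is multiplied by $\prod_a(\lambda_{a,ij}^k\det g_{a,i}\det g'_{a,j})^d$. The product $F=\prod_{i,j}F_{ij}$ is therefore multiplied by

$$\Bigl(\prod_{a,i,j}\lambda_{a,ij}\prod_{a,i}\det g_{a,i}\prod_{a,j}\det g'_{a,j}\Bigr)^{kd}=1 .$$

Thus $F$ is $L$-invariant. It satisfies $F(0)=0$ and $F(T_{A,B})=Z_H(A,B)^{k^2}\ne0$. By the consequence of (F4), $T_{A,B}\not\approx0$. ∎

For cubic forms, regard $T=T_{A,B}$ as an element of $S^3W$, where $W=W_1\oplus W_2\oplus W_3$. If $T\approx0$ under $G$, then $T\approx0$ under $\mathrm{SL}(W)$.

Otherwise, some homogeneous $G$-invariant $F$ of positive degree has $F(T)\ne0$. The $W_a$ have equal dimension, so $F$ transforms under $\prod_a\mathrm{GL}(W_a)$ by a power of the product of the three determinants. Composed with the projection $S^3W\to W_1\otimes W_2\otimes W_3$, it is therefore invariant under the block-diagonal subgroup of $\mathrm{SL}(W)$.

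That subgroup is the centralizer of the torus that scales the $W_a$ by scalars with product 1. This torus fixes $T$. By the consequence of (F4), $T\not\approx0$ under $\mathrm{SL}(W)$. This proves Theorem 3(2). ∎

## 7. Orthogonal and symplectic groups

We prove Theorem 4. Membership in TOCI follows from $\mathrm{TOCI}_{\mathrm O}=\mathrm{TOCI}_{\mathrm{Sp}}=\mathrm{TOCI}$ [LW], since symmetric tensors form a subrepresentation.

For hardness we again reduce from $\Theta$. Give $Y=\bigoplus_{a=1}^3(V_a\oplus V_a^*)$ its standard symmetric or symplectic form. Use it to regard $A$ and $B$ as trilinear forms on $Y$. Let

$$V=Y_1\oplus\dots\oplus Y_6\oplus\operatorname{span}(e,e')$$

be the orthogonal sum of six copies of $Y$ and a hyperbolic plane, with $e,e'$ isotropic and $\langle e,e'\rangle=1$.

Let $K=\mathrm{diag}(1,2,3,-1,-2,-3)$ and let $J$ be the all-ones $6\times6$ matrix. Both act on $Y^{\oplus6}$. Define a trilinear form $f$ on $V$ to be $A$ on $Y_1\times Y_2\times Y_3$, to be $B$ on $Y_4\times Y_5\times Y_6$, and to satisfy

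$$f(e,y,y')=\langle y,Ky'\rangle,\qquad f(e',y,y')=\langle y,Jy'\rangle,\qquad f(e,e,e)=1$$

for $y,y'\in Y^{\oplus6}$. In the orthogonal case, extend these components by symmetry. All other components are zero. The group $\prod_a\mathrm{GL}(V_a)$ acts by isometries commuting with $K$ and $J$, so $(A,B)\mapsto f$ preserves $\approx$.

For $z\in V$, define an operator $F_z$ by $\langle u,F_zw\rangle=f(z,u,w)$. Then:

- $F_e$ is $K$ on $Y^{\oplus6}$ and sends $e\mapsto e'\mapsto0$;
- $F_{e'}$ is $J$ on $Y^{\oplus6}$ and zero on the plane;
- $F_y$ is traceless for $y\in Y^{\oplus6}$, because its diagonal blocks vanish.

Hence $\operatorname{tr}F_z=6\dim Y\cdot\langle e,z\rangle$. This recovers $e$ as an equivariant linear function of $f$. It then recovers $e'=F_ee$ as an equivariant polynomial function of $f$.

The projector $\Pi_a$ onto $Y_a$ is a fixed polynomial in $F_e$. The operator $\Pi_aF_{e'}\Pi_1$ is the identification $Y_1\to Y_a$. Composing $f$ with these operators gives $A$ and $B$ as forms supported on $Y_1$, again as equivariant polynomial functions of $f$.

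Contract these two forms along a $\Theta$-network $H$, using the bilinear form of $V$. The result is an invariant of $f$ equal to $\pm Z_H(A,B)$, with a sign that depends only on $H$. So the reduction reflects $\approx$.

This proves hardness for $S^3V$, and hence for $V^{\otimes3}$, under $\mathrm O(V)$, and for $V^{\otimes3}$ under $\mathrm{Sp}(V)$. Finally, appending the defining bilinear form reduces $\mathrm O(V)$-problems to $\mathrm{GL}(V)$-problems [LW, Section V]. This gives hardness for $S^3V\oplus S^2V^*$. ∎
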